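# The sharp transition from linear to exponential propagation in the fractional Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_\alpha$ solve $\partial_tu+(-\Delta)^\alpha u=f(u)$. Coulon and Roquejoffre proved that, as $\alpha\to1$, propagation is linear up to time $\tau=\ln\frac1{1-\alpha}$ and exponential after a large multiple of $\tau$. They left the intermediate regime open. We prove a large-time asymptotic formula for $u_\alpha$ that is uniform in $x\in\mathbb R^d$ and in $\alpha\in[\alpha_0,1]$. For compactly supported data, the transition occurs in a window of bounded length around
$$\tau+(d+2)\ln(2\tau)-\ln\kappa,$$
where $\kappa$ is an explicit functional of the solution for $\alpha=1$. Before this window, $u_\alpha$ is uniformly close to that solution. Inside it, the front converges to an entire solution that is not a travelling wave. We locate all level sets at all large times, with exact constants. Front-like data are treated as well.

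## 1. Introduction

### 1.1 Setting

For $\alpha\in(0,1]$, let $u_\alpha$ be the mild solution of
$$\partial_tu+(-\Delta)^\alpha u=f(u)\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u(0)=u_0 .$$
Write $v=u_1$, $\varepsilon=1-\alpha$ and $\tau=\ln(1/\varepsilon)$. The function $f\in C^2([0,1])$ is concave, with $f(0)=f(1)=0$ and $f'(0)=1$.

The datum $u_0:\mathbb R^d\to[0,1]$ is Borel, not a.e. zero, and independent of $\alpha$. We treat two cases together.

- **(L) Localized data.** Here $d\ge1$. Put $\rho(x)=\max(1,|x|)$, $\beta=d+2\alpha$, $\beta_1=d+2$ and $\mu_\alpha(s)=\int u_\alpha(s,y)\,dy$.
- **(F) Front-like data.** Here $d=1$ and $u_0(x)\to1$ as $x\to-\infty$. Put $\rho(x)=\max(1,x)$, $\beta=2\alpha$, $\beta_1=2$ and $\mu_\alpha(s)=1/(2\alpha)$.

In both cases we assume
$$u_0\le C\rho^{-N},\qquad N=d+4 .$$

### 1.2 Previous results

Coulon and Roquejoffre [5] consider $f(u)=u-u^2$ with compactly supported data, or with monotone, exponentially decaying data (our case (F) after reflection). As $\alpha\to1$ and $t\to\infty$, they prove that the level sets lie at
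$$\rho=(2+o(1))t\quad\text{if }t<\tau,\qquad\qquad \rho\approx e^{t/\beta}\quad\text{if }t>C\tau .$$
The second statement means that $u_\alpha\to1$ on $\{\rho\le e^{\sigma t}\}$ for $\sigma<1/\beta$, and $u_\alpha\to0$ on $\{\rho\ge e^{\sigma t}\}$ for $\sigma>1/\beta$. The constant $C$ is unspecified, and the range $\tau\le t\le C\tau$ is explicitly left aside. To my knowledge this is still the best result on the joint limit. Hu [9] recently proved a lattice analogue, with the same gap.

More is known for fixed $\alpha$.

- For $\alpha<1$, Cabré and Roquejoffre [4] found the exponential rate $1/\beta$. For localized data, Cabré, Coulon and Roquejoffre [3] located the level sets up to a constant factor, and Roquejoffre and Tarfulea [13] proved that their rescaled radius converges. For related limit theorems on branching Lévy processes, see Ren, Song and Zhang [11].
- For $\alpha=1$, the solution converges to the minimal travelling wave with a logarithmic delay. See Bramson [2], Ducrot [6], and Roquejoffre, Rossi and Roussier-Michon [12].

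The contribution of this paper is an asymptotic formula that is uniform up to $\alpha=1$, and the description of the transition that follows from it.

### 1.3 New results

The jump kernel of $(-\Delta)^\alpha$ is $\nu(z)=c_\alpha|z|^{-d-2\alpha}$, where
$$c_\alpha=\frac{4^\alpha\alpha\,\Gamma(d/2+\alpha)}{\pi^{d/2}\,\Gamma(1-\alpha)},\qquad c_1=0 .$$
Define
$$K_\alpha=c_\alpha\int_0^\infty e^{-s}\mu_\alpha(s)\,ds,\qquad \kappa=\frac4{|B_1|}\int_0^\infty e^{-s}\mu_1(s)\,ds,\qquad b(t,x)=\frac{K_\alpha e^t}{\rho(x)^{\beta}} .$$
We shall see that both integrals are finite and that $K_\alpha/\varepsilon\to\kappa$ as $\alpha\to1$. In case (F), $\kappa=1$.

Let $\Phi:[0,\infty]\to[0,1]$ be the increasing bijection such that $\Phi(e^t)$ solves $y'=f(y)$ and $\Phi(b)\sim b$ as $b\to0$. Its inverse is
$$q_\lambda:=\Phi^{-1}(\lambda)=\lambda\exp\int_0^\lambda\Big(\frac1{f(y)}-\frac1y\Big)dy .$$
We have $\Phi(b)\le b$ and $\Phi'\le1$. For $f(u)=u-u^2$, $\Phi(b)=b/(1+b)$.

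For a constant $\eta\in[0,1]$, let $V(t,x;\eta)$ solve the **classical** problem
$$\partial_tV=\Delta V+f(V),\qquad V(0)=\eta+(1-\eta)u_0 .$$

Fix any $\alpha_0\in(0,1/2]$. In Theorems 1–3, $o(1)$ denotes a quantity that tends to $0$ as $t\to\infty$, **uniformly in $x$ and in $\alpha\in[\alpha_0,1]$**. No relation between $t$ and $\alpha$ is assumed.

**Theorem 1 (uniform asymptotics).** With $\eta_\alpha(x)=\min(1,K_\alpha\rho(x)^{-\beta})$,
$$u_\alpha(t,x)=V\big(t,x;\eta_\alpha(x)\big)+o(1).$$

**Theorem 2 (distance to the classical solution, and level sets).** Assume $u_0\le Ce^{-\rho}$.

(a) We have
$$\|u_\alpha(t)-v(t)\|_\infty=\Phi\big(K_\alpha e^t(2t)^{-\beta}\big)+o(1).$$

(b) Let $\lambda,\theta\in(0,1)$ and
$$R_\lambda(t)=\max\Big\{2t,\ \big(K_\alpha e^t/q_\lambda\big)^{1/\beta}\Big\}.$$
There is $t_0$, independent of $\alpha\in[\alpha_0,1]$, such that for $t\ge t_0$ we have $u_\alpha>\lambda$ where $\rho\le(1-\theta)R_\lambda(t)$, and $u_\alpha<\lambda$ where $\rho\ge(1+\theta)R_\lambda(t)$.

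To describe the shape of the front, fix a minimal wave $U$:
$$U''+2U'+f(U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0 .$$
Recall that $U'<0$ and that $U(\xi)\sim C\xi e^{-\xi}$ at $+\infty$. Consider the following property of the classical solution.

**(W)** There is a function $m$ such that $\sup_{x\neq0}|v(t,x)-U(\xi(t,x))|\to0$ as $t\to\infty$. Here $\xi(t,x)=|x|-m(t,x/|x|)$ in case (L), and $\xi(t,x)=x-m(t)$ in case (F).

This property is known in the following situations.

- In case (F), it holds whenever $u_0\le Ce^{-\rho}$. If $u_0$ vanishes for large $x$, then $m=2t-\frac32\ln t-x_\infty$ [2].
- In case (L) with $f(u)=u-u^2$, it holds for continuous compactly supported data, with $m=2t-\frac{d+2}2\ln t+O(1)$ [6]. If also $u_0=1$ near the origin, the $O(1)$ term can be taken to be a Lipschitz function of $x/|x|$ alone [12].

Let $S_t$ be the solution operator of the classical equation. For $\xi\in\mathbb R$ and $b\ge0$, define, using the one-dimensional equation,
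$$\Psi_H(\xi,b)=S_H\big[\max\{U,\Phi(be^{-H})\}\big](\xi+2H),\qquad \Psi=\lim_{H\to\infty}\Psi_H .$$
The limit exists (Lemma 10). The function $\Psi(y-2s,e^s)$ is an entire solution that mixes the minimal wave with the spatially constant solution. Solutions of this kind were introduced by Hamel and Nadirashvili [8].

**Theorem 3 (profile).** Under (W),
$$u_\alpha(t,x)=\Psi\big(\xi(t,x),\,b(t,x)\big)+o(1).$$

**Corollary 4 (the transition).** Assume $u_0\le Ce^{-\rho}$, and put
$$T_\alpha=\tau+\beta_1\ln(2\tau)-\ln\kappa .$$
Let $\alpha\uparrow1$ and $t\to\infty$, with $t-T_\alpha\to s\in[-\infty,+\infty]$. Fix $\lambda\in(0,1)$, and let $x$ be any point with $u_\alpha(t,x)=\lambda$. Then:

1. $\|u_\alpha(t)-v(t)\|_\infty\to\Phi(e^s)$.
2. $\rho(x)/(2t)\to\max\{1,(e^s/q_\lambda)^{1/\beta_1}\}$.
3. Assume (W). If $e^s<q_\lambda$, then $\xi(t,x)$ converges to the unique root of $\Psi(\xi,e^s)=\lambda$. Otherwise $\xi(t,x)\to+\infty$.

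Thus the level $\lambda$ leaves the classical front at time $T_\alpha+\ln q_\lambda+o(1)$. The classical front position, including its logarithmic and constant terms, remains valid as long as $t-T_\alpha\to-\infty$. For example, for $f(u)=u-u^2$ and a step datum, the level $1/2$ leaves at time $\tau+2\ln\tau+\ln4+o(1)$.

We also obtain the optimal constant in the theorems of [5]. In particular, that constant must depend on $\sigma$.

**Corollary 5.** Assume $u_0\le Ce^{-\rho}$, and let $0<\sigma<1/\beta_1$ and $C_*>0$. Then $u_\alpha\to1$ uniformly on $\{t>C_*\tau,\ \rho\le e^{\sigma t}\}$ as $\alpha\uparrow1$ if and only if $C_*>1/(1-\sigma\beta_1)$.

### 1.4 Method

To compute $u_\alpha(t,x)$, we split the jumps at a length proportional to $\rho(x)$. The short jumps can be replaced by the Laplacian. The long jumps act as a source that is almost constant near $x$, and their total effect equals that of adding the constant $\eta_\alpha(x)$ to the datum.

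This is an analytic form of the "one big jump" principle for heavy-tailed branching processes [7, 11]. An integral like the one defining $K_\alpha$ appears in Hu's fixed-time tail asymptotics for convolution equations [10]; see also [13, Lemma 5.1].

Apart from standard facts on Lévy processes and parabolic equations, the proof of Theorem 1 uses only the following spreading results.

**(Sp)** Let $0\le g\le1$ be compactly supported and not a.e. zero. As $t\to\infty$, the solution with datum $g$ tends to $1$:

- uniformly on $\{|x|\le ct\}$ for every $c<2$, if $\alpha=1$ [1];
- uniformly on $\{|x|\le e^{\sigma t}\}$ for every $\sigma<1/(d+2\alpha)$, if $\alpha<1$ is fixed [4].

## 2. Preliminaries

Constants $C$ may depend on $d,f,u_0,\alpha_0$, but not on $\alpha\in[\alpha_0,1]$. Balls are closed. Since $1/\Gamma(1-\alpha)=\varepsilon/\Gamma(2-\alpha)$,
$$C^{-1}\varepsilon\le c_\alpha\le C\varepsilon,\qquad c_\alpha/\varepsilon\to4/|B_1|\quad\text{as }\alpha\to1 .$$

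### 2.1 Truncation and comparison

Let $X$ be the Lévy process with generator $-(-\Delta)^\alpha$ and semigroup $P^\alpha_t$. For $\alpha=1$ we write $W$ and $P_t$.

For $\alpha<1$ and $r>0$, let $Y$ be $X$ with its jumps longer than $r$ removed. Let $L$ and $Q_t$ be the generator and semigroup of $Y$. With $J=\nu\mathbf 1_{\{|z|>r\}}$ and $\Lambda=\int J$,
$$-(-\Delta)^\alpha g=Lg+J*g-\Lambda g .$$
We have
$$\Lambda\le C\varepsilon r^{-2\alpha},\qquad \mathbb E|Y_s|^2=s\int_{|z|\le r}|z|^2\nu\le Csr^{2-2\alpha},\qquad \mathbb P(|X_s|>\ell)\le Cs\ell^{-2\alpha}. \tag{1}$$
The first two bounds are direct integrations. The third follows from them by taking $r=\ell$ and using Chebyshev's inequality. It also holds for $\alpha=1$.

All equations are understood in the mild sense. Suppose $\partial_tw=Lw+aw+F$, where $a$ and $F$ are bounded on bounded time intervals and $a\le1$. The Feynman–Kac formula gives
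$$|w(t)|\le e^{t-t_1}Q_{t-t_1}|w(t_1)|+\int_{t_1}^te^{t-s}Q_{t-s}|F(s)|\,ds,\qquad 0\le t_1\le t. \tag{2}$$

Let $S^\alpha_t$ and $\tilde S_t$ be the solution operators with reaction $f$ and generators $-(-\Delta)^\alpha$ and $L$, so that $S_t=S^1_t$. They act on $[0,1]$-valued functions, preserve order and commute with translations. Since $f\ge0$ and $f'\le1$,
$$|\tilde S_tg-\tilde S_tg'|\le e^tQ_t|g-g'|,\qquad Q_tg\le\tilde S_tg\le e^tQ_tg . \tag{3}$$
The same inequalities hold for the pair $(S^\alpha_t,P^\alpha_t)$.

Extend $f$ by its tangent line beyond $1$. It is then concave on $[0,\infty)$ with $f(0)=0$, hence subadditive. So the sum of two solutions is a supersolution. Writing $\phi(s)=S_s\eta=\Phi(e^s\Phi^{-1}(\eta))$, we obtain
$$\max(v,\phi)\le V(\cdot,\cdot\,;\eta)\le v+\phi . \tag{4}$$

### 2.2 Dependence on the order

**Lemma 6.** Let $\alpha,\alpha'\in[\alpha_0,1]$, $r\ge1$, $0<t\le H$ and $0\le g\le1$. With $\operatorname{osc}g=\sup g-\inf g$,
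$$\|S^\alpha_tg-S^{\alpha'}_tg\|_\infty\le C_H|\alpha-\alpha'|(1+|\ln t|)\operatorname{osc}g,$$
$$\|\tilde S_tg-S_tg\|_\infty\le C_H\,\varepsilon\,(1+|\ln t|)\operatorname{osc}g .$$

*Proof.* Let $p^\alpha_t$ be the kernel of $P^\alpha_t$, and let $G(y)=ye^{-y}$. The Fourier transform of $\partial_\alpha p^\alpha_t$ is $-2\ln|\omega|\,G(t|\omega|^{2\alpha})$. A dilation in $\omega$ does not change the $L^1$ norm of the inverse transform, and turns this function into
$$F(\omega)=(\alpha^{-1}\ln t-2\ln|\omega|)\,G(|\omega|^{2\alpha}).$$

Take a smooth partition of unity $\sum_{j\in\mathbb Z}\chi(2^{-j}\omega)=1$, with $\chi$ supported in an annulus. Since $|(y\partial_y)^kG(y)|\le C_k\min(y,1/y)$,
$$\big\|\mathcal F^{-1}[\chi(2^{-j}\cdot)F]\big\|_1\le C\|\chi\,F(2^j\cdot)\|_{C^{d+1}}\le C(1+|j|+|\ln t|)\,2^{-2\alpha_0|j|}.$$
Summing over $j$ and integrating in $\alpha$ gives
$$\|p^\alpha_t-p^{\alpha'}_t\|_1\le C|\alpha-\alpha'|(1+|\ln t|).$$
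Moreover $\mathbb P(X_t\ne Y_t)\le\Lambda t\le C\varepsilon t$. Hence $Q_t-P_t$ has norm at most $C_H\varepsilon(1+|\ln t|)$ on bounded functions. It also annihilates constants.

Now write
$$\tilde S_tg-S_tg=(Q_t-P_t)g+\int_0^t(Q_{t-s}-P_{t-s})f(S_sg)\,ds+\int_0^tQ_{t-s}\big[f(\tilde S_sg)-f(S_sg)\big]ds .$$
Applying (3) to translates of $g$ gives $\operatorname{osc}S_sg\le e^s\operatorname{osc}g$. The logarithm is integrable at $0$, so Gronwall's lemma yields the second estimate. The first is proved in the same way. ∎

For $t\ge1$, write $t=nh$ with $n=\lfloor t\rfloor$ and $h\in[1,2]$. Telescoping and (3) give
$$|\tilde S_tg-S_tg|\le\sum_{k=0}^{n-1}e^{t-(k+1)h}\,Q_{t-(k+1)h}|D_k|,\qquad D_k=\tilde S_hS_{kh}g-S_hS_{kh}g . \tag{5}$$
By Lemma 6, $\|D_k\|_\infty\le C\varepsilon$. The same argument with $S^\alpha$ in place of $\tilde S$ gives
$$\|u_\alpha(t)-v(t)\|_\infty\le C\varepsilon e^t,\qquad t\ge1. \tag{6}$$

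### 2.3 The constant $K_\alpha$

**Lemma 7.** With $\gamma=\alpha_0/(2d)$, we have $C^{-1}\le\mu_\alpha(s)\le Ce^{(1-\gamma)s}$. Consequently $C^{-1}\varepsilon\le K_\alpha\le C\varepsilon$. Moreover $K_\alpha/\varepsilon\to\kappa$ as $\alpha\to1$. In case (L),
$$\int_{|y|>\ell}u_\alpha(s,y)\,dy\le C(1+s)e^s\ell^{-2\alpha_0},\qquad \ell\ge1. \tag{7}$$

*Proof.* Case (F) is immediate. In case (L), (3) bounds the left side of (7) by
$$e^s\Big(\int_{|y|>\ell/2}u_0+\|u_0\|_1\,\mathbb P(|X_s|>\ell/2)\Big),$$
so (7) follows from (1).

Taking $\ell=e^{s/(2d)}$ and using $u_\alpha\le1$ on $B_\ell$ gives the upper bound on $\mu_\alpha$. By (3), $\mu_\alpha(s)\ge\|u_0\|_1$. Finally, Lemma 6 and (7) give $\mu_\alpha(s)\to\mu_1(s)$ for each $s$, and dominated convergence gives the limit of $K_\alpha/\varepsilon$. ∎

### 2.4 Uniform invasion

**Lemma 8.** Let $0\le g\le1$ be not a.e. zero. As $t\to\infty$, $S^\alpha_tg\to1$ uniformly for $|x|\le t$ and $\alpha\in[\alpha_0,1]$. Likewise $u_\alpha\to1$ uniformly for $\rho(x)\le t$ and $\alpha\in[\alpha_0,1]$.

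*Proof.* By comparison, we may assume that $g\le1/2$ and that $g$ is supported in a ball $B_k$. Consider a sequence $(\alpha,t,x)$ with $\alpha\to\alpha_*$, $t\to\infty$ and $|x|\le t$. Fix $\theta\in(1/2,1)$.

By (Sp), there is $H\ge1$ such that $S^{\alpha_*}_hg\ge(1+\theta)/2$ on $B_{h+k}$ for all $h\ge H$. By Lemma 6, far enough along the sequence,
$$S^\alpha_hg\ge\theta\quad\text{on }B_{h+k},\qquad\text{for all }h\in[H,2H].$$
Write $t=jh$ with $j\in\mathbb N$ and $h\in[H,2H]$, and put $y=x/j$. Then $|y|\le h$, so $S^\alpha_hg\ge g(\cdot-y)$. Iterating gives $S^\alpha_{(j-1)h}g\ge g(\cdot-(j-1)y)$. Therefore $S^\alpha_tg(x)\ge S^\alpha_hg(y)\ge\theta$.

This proves the first assertion, and the second in case (L). In case (F), choose a nonzero compactly supported $g$ such that $u_0\ge g(\cdot-y)$ for all $y\le0$, and apply the first assertion to these translates. ∎

## 3. The main estimate

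**Proposition 9.** Let $(\alpha,t,x)$ run through a sequence with $\alpha\in[\alpha_0,1)$. Put $R=\rho(x)$ and $\eta=K_\alpha R^{-\beta}$. Suppose that
$$t\to\infty,\qquad \tau/2\le t\le R,\qquad \eta e^t\ \text{is bounded}.$$
Then $u_\alpha(t,x)-V(t,x;\eta)\to0$.

*Proof.* Limits are taken along the sequence, and we discard finitely many terms when needed. Constants may depend on the bound for $\eta e^t$. Note that $\eta\to0$. Write $u=u_\alpha$, $g=\eta+(1-\eta)u_0$ and $V(s)=S_sg$.

By Lemma 7, $\varepsilon e^t\le CR^{d+2}$. We deduce
$$t\,\varepsilon e^tR^{-N}\to0,\qquad tR^{-2\alpha}\le CR^{-\alpha_0}. \tag{8}$$
The first claim follows from $t\le R$, and so does the second when $\alpha\ge3/4$. When $\alpha<3/4$ we have $\varepsilon>1/4$, hence $t\le C\ln R$, and the second claim follows again.

We choose the truncation length
$$r=\frac{\alpha_0}{2M}\,R,\qquad\text{where } M=4\sqrt d\,N,$$
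and put $\tilde V(s)=\tilde S_sg$.

**Step 1: tails of the truncated process.** We claim that
$$\mathbb P(|Y_s|>R/4)\le\begin{cases}CR^{-N},&s\le t,\\ C\varepsilon R^{-N},&s\le2,\end{cases} \tag{9}$$
and that the same bounds hold for $W$.

Apply the exponential Chebyshev inequality to each coordinate, using $\cosh y-1\le y^2e^{|y|}$. For every $\theta>0$,
$$\mathbb P(|Y_s|>R/4)\le2d\exp\Big(-\frac{\theta R}{4\sqrt d}+s\theta^2I\Big),\qquad I=\int_{|z|\le r}|z|^2e^{\theta|z|}\nu(z)\,dz .$$
For $W$ the same inequality holds with $I=1$.

For the first bound, take $\theta=M(\ln R)/R$. Then $e^{\theta r}=R^{\alpha_0/2}$. By (1) and (8),
$$t\theta^2I\le C(\ln R)^2\,tR^{-2\alpha}R^{\alpha_0/2}\le C .$$
Also $t\theta^2\le C$. So the probability is at most $CR^{-N}$ for both processes.

For the second bound, put $A=R/\varepsilon$ and take $\theta=M(\ln A)/R$. Then $e^{\theta r}=A^{\alpha_0/2}$, and $\theta\le3M$ because $\tau\le2R$. The region $|z|\le1$ therefore contributes at most $C$ to $\theta^2I$. For the remaining region,
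$$\int_{1<|z|\le r}|z|^2\nu\le r^{2-\alpha_0}\int_{|z|>1}|z|^{\alpha_0}\nu\le C\varepsilon R^{2-\alpha_0}\le CR^2A^{-\alpha_0}.$$
Thus $\theta^2I\le C+C(\ln A)^2A^{-\alpha_0/2}\le C$. For $s\le2$, the probability is at most $CA^{-N}\le C\varepsilon R^{-N}$ for both processes. This proves (9).

Since $\rho$ is 1-Lipschitz, $u_0\le CR^{-N}$ on $B(x,3R/4)$. So (9) implies
$$P_su_0+Q_su_0\le CR^{-N}\quad\text{on }B(x,R/2),\qquad s\le t. \tag{10}$$

**Step 2: the short jumps can be replaced by the Laplacian.** We estimate the terms $D_k$ in (5). By (3), (4) and (10),
$$0\le V(kh)-\phi(kh)\le Ce^{kh}R^{-N}\quad\text{on }B(x,R/2).$$
Let $g_k$ equal $V(kh)$ on this ball and the constant $\phi(kh)$ outside it. Then $\operatorname{osc}g_k\le Ce^{kh}R^{-N}$, and Lemma 6 gives
$$\|\tilde S_hg_k-S_hg_k\|_\infty\le C\varepsilon e^{kh}R^{-N}.$$

By (3) and the second bound in (9), replacing $g_k$ by $V(kh)$ changes each of $\tilde S_hg_k$ and $S_hg_k$ by at most $C\varepsilon R^{-N}$ on $B(x,R/4)$. Hence $|D_k|\le C\varepsilon e^{kh}R^{-N}$ on $B(x,R/4)$.

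Since $|D_k|\le C\varepsilon$ everywhere, the first bound in (9) gives $Q_s|D_k|(x)\le C\varepsilon e^{kh}R^{-N}$ for all $s\le t$. By (5) and (8),
$$|\tilde V-V|(t,x)\le Ct\,\varepsilon e^tR^{-N}\to0. \tag{11}$$

**Step 3: the long jumps as a source.** The difference $w=u-\tilde V$ solves
$$\partial_sw=Lw+aw+J*u-\Lambda\tilde V,\qquad w(0)=-\eta(1-u_0),$$
where
$$a=\int_0^1f'(\tilde V+\theta w)\,d\theta-\Lambda,\qquad -C\le a\le1 .$$
With the same coefficient $a$, let $Z$ solve
$$\partial_sZ=LZ+aZ+J*u,\qquad Z(0)=-\eta(1-u_0).$$
By (2), (3) and (10),
$$|w-Z|(t,x)\le\Lambda t\,e^tQ_tg(x)\le\Lambda t\,\eta e^t+C\Lambda t\,e^tR^{-N}\to0. \tag{12}$$
The limit follows from (8), since $\Lambda t\le CtR^{-2\alpha}$ and $\Lambda\le C\varepsilon$.

It remains to prove that $Z(t,x)\to0$. In case (L), $J*u(s)\le\|J\|_\infty\mu_\alpha(s)$ and $\|J\|_\infty=c_\alpha r^{-\beta}\le C\eta$. In case (F), $J*u\le\Lambda\le C\eta$. So in both cases, Lemma 7 and (2) give
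$$\|J*u(s)\|_\infty\le C\eta e^{(1-\gamma)s},\qquad \|Z(s)\|_\infty\le C\eta e^s,\qquad s\ge0. \tag{13}$$

**Step 4: the source on bounded time intervals.** Put $\ell=R^{1-\alpha_0/4}$, so that $\ell\to\infty$ and $\ell/R\to0$. By (1) and (8),
$$\sup_{s\le t}\mathbb P(|Y_s|>\ell)\le CtR^{2-2\alpha}\ell^{-2}\le CR^{-\alpha_0/2}\to0. \tag{14}$$
Fix $H>0$. We claim that, uniformly for $s\le H$ and $y\in B(x,2\ell)$,
$$a(s,y)\to1,\qquad J*u(s,y)=c_\alpha R^{-\beta}\mu_\alpha(s)+o(\eta). \tag{15}$$

By (1) and (3), $u(s)\le e^sP^\alpha_su_0\to0$ uniformly on $\{\rho\ge\ell\}$ for $s\le H$. By (3) and (10), $\tilde V(s)\le e^s(\eta+CR^{-N})\to0$ on $B(x,R/2)$. Since $\Lambda\to0$ and $f'(0)=1$, the first claim follows.

For the second claim, we split the integral $\int J(y-y')u(s,y')\,dy'$.

*Case (L).* If $|y'|\le\ell$, then $|y-y'|=R(1+o(1))>r$, so $J(y-y')=c_\alpha R^{-\beta}(1+o(1))$. The region $|y'|>\ell$ carries mass $o(1)$ by (7), and $J\le C\eta$. This gives (15).

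*Case (F).* Here $x=R$. On $\{y'\le-\ell\}$ we have $u(s)\ge P^\alpha_su_0\to1$ uniformly, by (1). This region contributes
$$(1+o(1))\,\frac{c_\alpha(y+\ell)^{-2\alpha}}{2\alpha}=c_\alpha R^{-\beta}\mu_\alpha(s)+o(\eta).$$
The region $y'\ge\ell$ contributes $o(\Lambda)=o(\eta)$. The region $|y'|<\ell$ contributes at most $2\ell\|J\|_\infty\le C\eta\ell/R=o(\eta)$. This gives (15).

**Step 5: cancellation.** Duhamel's formula for the operator $L+1$ reads
$$e^{-H}Z(H)=-\eta\,Q_H(1-u_0)+\int_0^He^{-s}Q_{H-s}\big[J*u(s)+(a(s)-1)Z(s)\big]ds .$$
By (10), (13), (14) and (15), uniformly on $B(x,\ell)$,
$$e^{-H}Z(H)=-\eta+c_\alpha R^{-\beta}\int_0^He^{-s}\mu_\alpha(s)\,ds+o(\eta)=-c_\alpha R^{-\beta}\int_H^\infty e^{-s}\mu_\alpha(s)\,ds+o(\eta).$$
The last equality is the definition of $K_\alpha$. By Lemma 7,
$$|Z(H)|\le\eta e^H\big(Ce^{-\gamma H}+o(1)\big)\quad\text{on }B(x,\ell),$$
with $C$ independent of $H$.

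Now apply (2) between the times $H$ and $t$. Using (13) and (14) once more,
$$|Z(t,x)|\le e^{t-H}Q_{t-H}|Z(H)|(x)+C\eta e^te^{-\gamma H}\le\eta e^t\big(Ce^{-\gamma H}+o(1)\big).$$
Since $\eta e^t$ is bounded and $H$ is arbitrary, $Z(t,x)\to0$. Together with (11) and (12), this proves the proposition. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** For $\alpha=1$ there is nothing to prove. Take any sequence $(\alpha,t,x)$ with $\alpha\in[\alpha_0,1)$ and $t\to\infty$, and put $\eta=\eta_\alpha(x)$. It suffices to show that $u_\alpha(t,x)-V(t,x;\eta)\to0$ along a subsequence. We may therefore assume that one of the following cases holds along the whole sequence.

*Case 1: $t\le\tau/2$.* By (6), (3) and Lemma 7,
$$|u_\alpha-V|\le|u_\alpha-v|+\eta e^t\le C\varepsilon e^t\le Ce^{-t}.$$

*Case 2: $\rho(x)\le t$.* By Lemma 8, both $u_\alpha$ and $V\ge v$ tend to $1$.

*Case 3: $\tau/2\le t\le\rho(x)$ and $b(t,x)$ is bounded.* This is Proposition 9.

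*Case 4: $t\le\rho(x)$ and $b(t,x)\to\infty$.* Eventually $\eta=K_\alpha\rho(x)^{-\beta}\le\varepsilon$, and $\eta\to0$. By (4), $V(t,x;\eta)\ge\Phi(\eta e^t)\to1$. We show that $u_\alpha(t,x)\to1$ as well.

Put $t'=\ln(1/\eta)$. Then $t'\ge\tau$, $t'\to\infty$ and $t-t'\to\infty$. For any choice of points $y\in B(x,1)$, we have $b(t',y)\to1$ and, eventually, $\rho(y)\ge t'$. So Proposition 9 applies to $(\alpha,t',y)$, and with (4) it gives $u_\alpha(t',y)\ge\Phi(1)-o(1)$. Hence, eventually,
$$u_\alpha(t')\ge\tfrac12\Phi(1)\,\mathbf 1_{B(x,1)} .$$
Since $t-t'\to\infty$, Lemma 8 gives $u_\alpha(t,x)\to1$. ∎

We record a consequence. Let $\eta=\min(1,be^{-t})$. Then $\phi(t)\ge\Phi(b)$, and $\phi(t)-\Phi(b)\to0$ uniformly for bounded $b$, because $\Phi^{-1}(\eta)\sim\eta$ at $0$. Since $\phi\le1=\Phi(\infty)$, the convergence is uniform for all $b\ge0$. Theorem 1 and (4) therefore give, uniformly in $x$ and $\alpha$,
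$$\max\{v,\Phi(b)\}-o(1)\le u_\alpha\le v+\Phi(b)+o(1),\qquad b=b(t,x). \tag{16}$$

**Proof of Theorem 2.** For each $\theta\in(0,1)$,
$$v\to1\ \text{ uniformly on }\{\rho\le2(1-\theta)t\},\qquad v\to0\ \text{ uniformly on }\{\rho\ge2(1+\theta)t\}. \tag{17}$$
The first limit follows from (Sp), using translates in case (F) as in Lemma 8. The second follows by comparison with the supersolutions $Ce^{2t-x\cdot\mathbf n}$, where $\mathbf n$ is any unit vector in case (L) and $\mathbf n=1$ in case (F).

(a) Put $q(t)=K_\alpha e^t(2t)^{-\beta}$. By (16) and (17), $|u_\alpha-v|=o(1)$ on $\{\rho\le2(1-\theta)t\}$. Elsewhere,
$$|u_\alpha-v|\le\Phi\big((1-\theta)^{-\beta}q(t)\big)+o(1).$$
At a point where $\rho=2(1+\theta)t$,
$$u_\alpha-v\ge\Phi\big((1+\theta)^{-\beta}q(t)\big)-o(1).$$
The function $s\mapsto\Phi(e^s)$ is Lipschitz, so letting $\theta\to0$ proves (a).

(b) If $\rho\ge(1+\theta)R_\lambda(t)$, then $v=o(1)$ and $b\le(1+\theta)^{-2\alpha_0}q_\lambda$. If $\rho\le(1-\theta)R_\lambda(t)$, then either $\rho\le2(1-\theta)t$ or $b\ge(1-\theta)^{-2\alpha_0}q_\lambda$. In each situation, (16) and (17) give the claimed inequality for large $t$. ∎

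## 5. The transition profile

**Lemma 10.** The limit $\Psi$ exists, is continuous, and is 1-Lipschitz in $b$. It satisfies
$$\max\{U(\xi),\Phi(b)\}\le\Psi(\xi,b)\le\min\{1,\,U(\xi)+\Phi(b)\}. \tag{18}$$
For each $b\ge0$, the function $\psi(s,y)=\Psi(y-2s,be^s)$ solves $\psi_s=\psi_{yy}+f(\psi)$ on $\mathbb R^2$. The function $\Psi(\cdot,b)$ decreases strictly from $1$ to $\Phi(b)$.

*Proof.* By comparison,
$$S_h\max\{U,\Phi(be^{-H-h})\}\ge\max\{U(\cdot-2h),\Phi(be^{-H})\}.$$
So $\Psi_H$ is nondecreasing in $H$, and the limit exists. Each $\Psi_H$ is nonincreasing in $\xi$, and satisfies (18) by the argument for (4). It is 1-Lipschitz in $b$, by (3) and $\Phi'\le1$. These properties pass to the limit.

The function
$$\Psi_{H+s}(y-2s,be^s)=S_{H+s}\big[\max\{U,\Phi(be^{-H})\}\big](y+2H)$$
solves the equation for $s>-H$. By parabolic estimates, its limit $\psi$ is a classical entire solution. In particular $\Psi$ is continuous in $\xi$, hence jointly continuous. By (18), $\psi(s,\cdot)$ has limits $1$ at $-\infty$ and $\Phi(be^s)<1$ at $+\infty$. The strong maximum principle then gives $\psi_y<0$. ∎

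**Lemma 11.** Assume (W). Let $t_n\to\infty$ and $\xi(t_n,x_n)\to\xi\in\mathbb R$. Along a subsequence, for some unit vector $\mathbf n$,
$$v(t_n+s,x_n+y)\to U(\xi+y\cdot\mathbf n-2s)\quad\text{locally uniformly in }(s,y).$$

*Proof.* Since $v(t_n,x_n)\to U(\xi)<1$, Lemma 8 gives $\rho(x_n)\to\infty$. Along a subsequence, $x_n/|x_n|\to\mathbf n$, and the translates of $v$ converge to a classical entire solution $v_\infty$. By the strong maximum principle, $0<v_\infty<1$.

Let $y'\perp\mathbf n$ and $p_n=x_n+y'$. Then $p_n/|p_n|\to\mathbf n$. For fixed $\zeta\in\mathbb R$ and large $n$,
$$\xi\big(t_n+s,\ p_n+\zeta p_n/|p_n|\big)=\xi(t_n+s,p_n)+\zeta .$$
So (W) gives
$$v_\infty(s,y'+\zeta\mathbf n)=U(\zeta+k(s,y')),\qquad k(s,y')=U^{-1}(v_\infty(s,y')).$$
Substituting into the equation yields
$$U'(\zeta+k)\,(k_s+2-\Delta k)=U''(\zeta+k)\,|\nabla k|^2\qquad\text{for all }\zeta .$$
The functions $U'$ and $U''$ are linearly independent, because $U$ is bounded and nonconstant. Hence $\nabla k=0$ and $k_s=-2$. Since $k(0,0)=\xi$, the lemma follows. ∎

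**Proof of Theorem 3.** Take a sequence $(\alpha_n,t_n,x_n)$ with $t_n\to\infty$. Passing to a subsequence, assume that
$$\xi(t_n,x_n)\to\xi\in[-\infty,\infty],\qquad b(t_n,x_n)\to b\in[0,\infty].$$
If $\xi=-\infty$ or $b=\infty$, both sides of the formula tend to $1$, by (W), (16) and (18). If $\xi=+\infty$, both tend to $\Phi(b)$.

Suppose now that $\xi$ and $b$ are finite, and pass to the subsequence of Lemma 11. Let $V_n$ and $\phi_n$ correspond to $\eta_n=\eta_{\alpha_n}(x_n)$, so that $\eta_ne^{t_n}\to b$. By Theorem 1 and the continuity of $\Psi$, it suffices to show that $V_n(t_n,x_n)\to\Psi(\xi,b)$.

Fix $H>0$ and put
$$g_n(y)=\max\{v(t_n-H,x_n+y),\ \phi_n(t_n-H)\}.$$
Then $g_n(y)\to\max\{U(\xi+2H+y\cdot\mathbf n),\Phi(be^{-H})\}$ for every $y$. By (3) and dominated convergence, $S_Hg_n(0)\to\Psi_H(\xi,b)$.

By (4),
$$0\le V_n(t_n-H,x_n+y)-g_n(y)\le\min\{v(t_n-H,x_n+y),\ \phi_n(t_n-H)\}.$$
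Applying (3) again, we get
$$\limsup_n|V_n(t_n,x_n)-\Psi_H(\xi,b)|\le e^H\,\mathbb E\min\{U(\xi+2H+W_H\cdot\mathbf n),\ be^{-H}\}.$$
Split the expectation according to whether $W_H\cdot\mathbf n\ge-H/2$, and use $U(\zeta)\le Ce^{-3\zeta/4}$. The right side is at most
$$C_\xi\,e^{-H/8}+b\,\mathbb P(W_H\cdot\mathbf n<-H/2).$$
This tends to $0$ as $H\to\infty$, while $\Psi_H(\xi,b)\to\Psi(\xi,b)$. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 4.** Recall that $q(t)=K_\alpha e^t(2t)^{-\beta}$ and $\beta=\beta_1-2\varepsilon$. For bounded $s'$, Lemma 7 and $\varepsilon\ln\tau\to0$ give
$$q(T_\alpha+s')=\frac{K_\alpha}{\kappa\varepsilon}\cdot\frac{(2\tau)^{\beta_1}}{(2T_\alpha+2s')^{\beta}}\;e^{s'}=(1+o(1))\,e^{s'} .$$
The function $q$ is increasing for $t\ge\beta$. Hence $q(t)\to e^s$, including when $s=\pm\infty$. Assertions 1 and 2 now follow from Theorem 2, since
$$\frac{R_\lambda(t)}{2t}=\max\big\{1,(q(t)/q_\lambda)^{1/\beta}\big\}.$$

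At a point where $u_\alpha=\lambda$, Theorem 2(b) also gives $b(t,x)\to b_*:=\min(e^s,q_\lambda)$. By Theorem 3 and Lemma 10, $\Psi(\xi(t,x),b_*)\to\lambda$. The function $\Psi(\cdot,b_*)$ is a decreasing homeomorphism of $\mathbb R$ onto $(\Phi(b_*),1)$. Finally, $\Phi(b_*)<\lambda$ if $e^s<q_\lambda$, and $\Phi(b_*)=\lambda$ otherwise. This proves assertion 3. ∎

**Proof of Corollary 5.** If $t>C_*\tau$ and $\rho(x)\le e^{\sigma t}$, then
$$b(t,x)\ge C^{-1}\exp\big([C_*(1-\sigma\beta_1)-1]\,\tau\big).$$
When $C_*(1-\sigma\beta_1)>1$, this tends to infinity, and (16) gives $u_\alpha\to1$ uniformly.

Otherwise, take $t=C_*\tau+1$ and a point $x$ with $\rho(x)=e^{\sigma t}$. Then $v(t,x)\to0$ by (17), and
$$b(t,x)=K_\alpha e^{(1-\sigma\beta_1+2\sigma\varepsilon)t}$$
stays bounded. By (16), $\limsup u_\alpha(t,x)<1$. ∎
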